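# Shift Harnack inequalities under subordination: exact criteria and the finite-dimensional threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Schilling proved that a shift power-Harnack inequality with singularity $s^{-\kappa}$ survives subordination if the Bernstein function satisfies $\phi(u)\gtrsim u^\rho$ for some $\rho>\kappa/(1+\kappa)$ and the large jumps have a suitable exponential moment. We find the optimal constants and the necessary and sufficient conditions in their setting. We then show that on $\mathbb R^d$, under a mild localisation hypothesis, the threshold $\kappa/(1+\kappa)$ disappears and is replaced by $\phi(u)/\log u\to\infty$. For semigroups of Gaussian type we determine the best power-Harnack exponent up to an additive constant, for every subordinator with jumps. For the $\alpha$-stable subordinator it is $(1+\frac{\kappa d}{2\alpha})\log\frac1t+O(1)$ for all $\alpha\in(0,1)$.

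## 1. Introduction and results

A Markov semigroup on a separable Banach space is a jointly measurable family of probability kernels $P_s(x,dy)$ satisfying $P_0(x,\cdot)=\delta_x$ and the Chapman–Kolmogorov equations. Let $S$ be a subordinator with Lévy measure $\nu$ and $\mathbb E e^{-uS_t}=e^{-t\phi(u)}$. The subordinate semigroup is $P^\phi_t=\mathbb E P_{S_t}$.

Throughout, $p=q/(q-1)$ when $1<q<\infty$. Let $\Delta_q(s,x,v)$ and $\Delta_1(s,x,v)$ be the best constants in $[0,\infty]$ in F.-Y. Wang's shift Harnack inequalities [W1]:
$$(P_sf(x))^p\le e^{\Delta_q(s,x,v)}\,P_s[f^p(\cdot+v)](x)\qquad(f\ge0\text{ bounded}),$$
$$P_s\log f(x)\le \log P_s[f(\cdot+v)](x)+\Delta_1(s,x,v)\qquad(f\ge1\text{ bounded}).$$
We write $\Delta^\phi_q(t,x,v)$ for the corresponding constants of $P_t^\phi$.

### 1.1 Known results

Suppose that
$$\Delta_q(s,x,v)\le\Psi(s):=c_1s^{-\kappa}+c_2s^\beta+c_3\qquad(s>0),\tag{1}$$
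where $c_1,\kappa>0$, $c_2,c_3\ge0$ and $0<\beta\le1$. Put $\gamma=\kappa/(1+\kappa)$. Deng and Schilling [DS, Theorems 2.2 and 2.3] assume $\liminf_{u\to\infty}\phi(u)u^{-\rho}>0$ and prove the following.

* For $q=1$: if $\rho>0$ and $\int_1^\infty y^\beta\nu(dy)<\infty$, then $\Delta_1^\phi$ is finite, and it is $O(t^{-\kappa/\rho})$ as $t\to0$.
* For $q>1$: if $\rho>\gamma$ and $\int_1^\infty e^{r(q-1)c_2y^\beta}\nu(dy)<\infty$ for some $r>1$, then $\Delta_q^\phi$ is finite, and it is $O(t^{-\kappa/(\rho-(1-\rho)\kappa)})$ as $t\to0$.

The method comes from Gordina, Röckner and Wang [GRW]. They treated the ordinary Harnack inequality for stable subordinators, including a partial result at the critical index $\gamma$. Thresholds of the same kind occur in work on SDEs with subordinate noise [W2, DH].

For rotationally symmetric stable processes and some related equations, heat kernel estimates give Harnack inequalities with logarithmic exponent [JW, LLW]; [JW] covers every stability index. Without subordination, sharp shift Harnack constants for diffusions are due to Altschuler and Chewi [AC]. To my knowledge, [DS] remains the best result for general subordinate semigroups.

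### 1.2 The exact criterion under hypothesis (1)

For a random variable $Y\in[0,\infty]$ put
$$M_1(Y)=\mathbb EY,\qquad M_q(Y)=\tfrac1{q-1}\log\mathbb Ee^{(q-1)Y}\quad(q>1).$$
Let $\Psi_*(s)=\inf_{0<r\le s}\Psi(r)$, with $\Psi(0)=\Psi_*(0)=\infty$, and let $a=\gamma^{-1}(\kappa(q-1)c_1)^{1-\gamma}$. Consider the following conditions.

| | $q=1$ | $q>1$ |
|---|---|---|
| $(S_t)$ | $\int_1^\infty u^{\kappa-1}e^{-t\phi(u)}du<\infty$ | $\int_1^\infty u^{\gamma/2-1}e^{au^\gamma-t\phi(u)}du<\infty$ |
| $(L)$ | $\int_1^\infty c_2y^\beta\,\nu(dy)<\infty$ | $\int_1^\infty e^{(q-1)c_2y^\beta}\nu(dy)<\infty$ |

**Theorem 1.** Let $1\le q<\infty$ and $t>0$.

(a) If (1) holds at one point $x$, then $\Delta_q^\phi(t,x,v)\le M_q(\Psi(S_t))$. This bound is finite if and only if $(S_t)$ and $(L)$ hold.

(b) If (1) holds at every point, then $\sup_x\Delta_q^\phi(t,x,v)\le M_q(\Psi_*(S_t))$. This bound is non-increasing in $t$, and it is finite if and only if $(S_t)$ holds. No condition on the large jumps is needed.

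(c) For each of (a) and (b) there is a Markov semigroup on $\mathbb R^2$ that satisfies the hypothesis and attains the bound for all subordinators and all $t$. So neither the constants nor the conditions can be improved.

(d) Condition $(S_t)$ holds for all $t>0$ if and only if, as $u\to\infty$,
$$\phi(u)/\log u\to\infty\quad(q=1),\qquad\qquad \phi(u)/u^\gamma\to\infty\quad(q>1).$$

The inequality in (a) is the Hölder–Jensen step of [GRW, DS]. The new parts are the exact criteria, the removal of $(L)$ in (b), and the optimality.

For $q>1$ and $\phi(u)=u^\gamma$, condition $(S_t)$ reads $t>a$. The arXiv version of [GRW] gives the range $e\,t^{1+\kappa}>a^{1+\kappa}$ for the same exponential moment. The factor $e$ there is a slip, as one sees for $\kappa=1$ from the density of $S_t$, which is proportional to $s^{-3/2}e^{-t^2/4s}$.

### 1.3 Beyond the threshold

In the remaining theorems the state space is $\mathbb R^d$ and $\nu\ne0$. (If $\nu=0$, the time change is deterministic.) Fix any $t_0<\infty$. We use the following localisation hypothesis.

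**(U)** There are $R,c>0$ such that $P_s(x,B(x,R))\ge c$ for all $x$ and all $s\le1$.

**Theorem 2.** Assume (U). Suppose that for one $q>1$,
$$\Delta_q(s,x,v)\le H_1(v)s^{-\kappa}+H_2(v)\qquad(x,v\in\mathbb R^d,\ 0<s\le1),$$
where $H_1,H_2$ are bounded on bounded sets and $H_1(v)=O(|v|^\theta)$ as $v\to0$ for some $\theta>0$. Then for every $v$ there is a constant $C$ such that
$$(P^\phi_tf(x))^{p^2}\le \frac Ct\Big(\mathbb E(S_t\wedge1)^{-\kappa d/(\theta p)}\Big)^{p^2}P_t^\phi[f^{p^2}(\cdot+v)](x)$$
for all $x$, all bounded $f\ge0$, and all $t\in(0,t_0]$ for which the expectation is finite.

The expectation is finite for all $t$ whenever $\phi(u)/\log u\to\infty$. This is the Hartman–Wintner condition [HW], familiar from the theory of densities of Lévy processes. If $\phi(u)\gtrsim u^\rho$ at infinity for *any* $\rho>0$, the resulting Harnack exponent is $O(\log\frac1t)$. Both facts follow from (4) below. If the hypothesis holds for every power $p>1$, so does the conclusion.

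For inequalities of the usual Gaussian form, as in [DS, Example 2.5], we obtain a sharp result. We use two further conditions.

**(G)** There is $K$ such that $\Delta_q(s,x,v)\le Kq|v|^2s^{-\kappa}$ for all $q>1$, $x,v\in\mathbb R^d$ and $0<s\le1$.

**(T$_x$)** For each $T<\infty$ there is $c>0$ such that $\sup_{0<s\le T}\int e^{c|y-x|^2/s^\kappa}P_s(x,dy)<\infty$.

Put $n=\kappa d/2$ and define
$$J_q(t)=\int_0^\infty e^{-qt\phi(u)}u^{n(q-1)-1}\,du,\qquad J_1(t)=\int_1^\infty e^{-t\phi(u)}\,\frac{du}u,$$
$$\Lambda_q(t)=\log\frac1t+\frac{\log J_q(t)}{q-1},\qquad \Lambda_1(t)=\log\frac1t+nJ_1(t),$$
where $q>1$ in the formulas on the left.

**Theorem 3 (main theorem).** Assume (G), and let $1\le q<\infty$ and $0<t\le t_0$.

(a) If (U) or (T$_x$) holds, then
$$\Delta_q^\phi(t,x,v)\le\Lambda_q(t)+C(1+|v|^2).$$
The constant $C$ is independent of $t$ and $v$. Under (U) it is also independent of $x$.

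(b) If (T$_x$) holds and $v\neq0$, then $\Delta_q^\phi(t,x,v)<\infty$ **if and only if** $J_q(t)<\infty$. In that case, with $C$ independent of $t$,
$$\Delta_q^\phi(t,x,v)\ge\Lambda_q(t)-C\quad(q>1),\qquad \Delta_1^\phi(t,x,v)\ge\Lambda_1(t)-\log(2+J_1(t))-C.$$

Under (G) and (T$_x$), for $v\ne0$, this gives the following.

* If $\phi(u)=u^\alpha$ with any $\alpha\in(0,1)$, and $q>1$, then $\Delta_q^\phi(t,x,v)=(1+\frac{\kappa d}{2\alpha})\log\frac1t+O(1)$ as $t\to0$. The bound in [DS] is a negative power of $t$ and requires $\alpha>\gamma$.
* If $\phi(u)=\log(1+u)$, the power inequality holds exactly when $t>\kappa d/(2p)$. The logarithmic inequality holds for all $t>0$.
* If $\phi(u)=\log(1+\log(1+u))$, the power inequality never holds. The logarithmic inequality holds exactly when $t>1$.

The last theorem verifies the hypotheses for SDEs and identifies which threshold governs a Langevin diffusion.

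**Theorem 4.** Let $P_s$ be the semigroup of $dX_s=b(X_s)\,ds+dW_s+dZ_s$. Here $b$ is globally Lipschitz, $W$ is a Brownian motion and $Z$ is an arbitrary independent Lévy process.

(a) Condition (G) holds with $\kappa=1$. If $b$ is bounded, (U) holds. If $Z=0$, (T$_x$) holds for every $x$.

(b) Let $Z=0$ and $b=-\nabla V$ with $V\in C^2$, and fix $q>1$. Then $\sup_x\Delta_q^\phi(t,x,v)<\infty$ for all $t>0$ and all $v$ if and only if
$$\begin{cases}\phi(u)/\log u\to\infty,&\text{when }\nabla V\text{ is bounded},\\ \phi(u)/\sqrt u\to\infty,&\text{when }\nabla V\text{ is unbounded}.\end{cases}$$

In particular, the one-dimensional Ornstein–Uhlenbeck semigroup realises the power-Harnack threshold of Theorem 1(d) for $\kappa=1$. It also shows that (U) cannot be omitted from Theorem 2 or from the uniform statement in Theorem 3(a).

The earlier proofs compare $P_s(x,\cdot)$ with its own translate at the same time $s$, which costs $s^{-\kappa}$. We compare it with a translate of $P_{s'}(x,\cdot)$ at a time $s'$ of order one, which costs only $n\log\frac1s$. The subordinator reaches such times by a single jump, with probability of order $t$. This accounts for the term $\log\frac1t$.

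## 2. Preliminaries

For a measure $\mu$, let $\mu^v$ be its translate: $\mu^v(f)=\mu(f(\cdot+v))$. For probability measures $\mu,\mu'$, let
$$D_q(\mu\|\mu')=\frac1{q-1}\log\int\Big(\frac{d\mu}{d\mu'}\Big)^qd\mu'$$
be the Rényi divergence, and let $D_1$ be the relative entropy. Both are infinite unless $\mu\ll\mu'$.

By $L^p$–$L^q$ duality, $e^{D_q(\mu\|\mu')}$ is the best constant $C$ in $\mu(f)^p\le C\mu'(f^p)$. Together with the Donsker–Varadhan formula, this gives the known identity (see [AC])
$$\Delta_q(s,x,v)=D_q(\mu_s\|\mu_s^v),\qquad \mu_s:=P_s(x,\cdot),\quad 1\le q<\infty.$$

We use three standard facts [vEH]. The divergence $D_q$ is non-decreasing in $q$. It does not increase when the same Markov kernel is applied to both arguments. It is jointly lower semicontinuous for weak convergence.

Suppose $D_q(\mu_z\|\mu'_z)\le c(z)$ for all $z$, and let $\xi$ be a random index. Then
$$D_q(\mathbb E\mu_\xi\,\|\,\mathbb E\mu'_\xi)\le M_q(c(\xi)).\tag{2}$$
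For $q>1$, apply Hölder's inequality to $\mathbb E\mu_\xi(f)\le\mathbb E[e^{c(\xi)/p}\mu'_\xi(f^p)^{1/p}]$. For $q=1$, use Jensen's inequality.

Applying (2) to $P_s(x,\cdot)=\int P_{s-r}(x,dz)P_r(z,\cdot)$ shows that
$$s\mapsto\sup_x\Delta_q(s,x,v)\quad\text{is non-increasing.}\tag{3}$$
This use of the Markov property is familiar; see [W2, proof of Corollary 1.4]. By (3), condition (G) and the hypothesis of Theorem 2 hold for all $s>0$ once $s^{-\kappa}$ is replaced by $(s\wedge1)^{-\kappa}$.

Write $\eta$ for the law of $S_t$, $F(\sigma)=\mathbb P(S_t\le\sigma)$, and $\Pi=P_t^\phi(x,\cdot)=\int\mu_s\,\eta(ds)$. Tonelli's theorem gives
$$\mathbb ES_t^{-m}=\frac1{\Gamma(m)}\int_0^\infty u^{m-1}e^{-t\phi(u)}du\qquad(m>0).\tag{4}$$

**Lemma 5.** We have $\mathbb E(S_t\wedge1)\le2t\phi(1)$. If $\nu\ne0$, there are an interval $I=[s_0,T]$ with $0<s_0\le1$ and a constant $c>0$ such that $\eta(I)\ge ct$ for all $t\le t_0$.

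*Proof.* The first claim follows from $s\wedge1\le2(1-e^{-s})$.

For the second, choose $s_0$ and $T$ with $\nu_0:=\nu([s_0,T/2])>0$ and $\mathbb P(S_{t_0}\le T/2)\ge\frac12$. Let $S'\le S$ be obtained by deleting the jumps with size in $[s_0,T/2]$. It is independent of those jumps. If exactly one such jump occurs by time $t$ and $S'_t\le T/2$, then $S_t\in I$. Hence $\eta(I)\ge\frac12t\nu_0e^{-t_0\nu_0}$. ∎

We fix this interval $I$ from now on. Constants $C,c$ may change from line to line, and $|B_r|$ denotes the volume of a ball of radius $r$.

## 3. Proof of Theorem 1

**The bounds.** The bound in (a) is (2). In case (b), (3) allows us to replace $\Psi$ by $\Psi_*$ before applying (2). The resulting bound is non-increasing in $t$, because $\Psi_*$ is non-increasing and $S$ is non-decreasing.

**Finiteness.** We claim that $M_q(c_1S_t^{-\kappa})<\infty$ if and only if $(S_t)$ holds. For $q=1$ this is (4).

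For $q>1$ put $\lambda=(q-1)c_1$. Expanding the exponential and using (4), as in [DS], we get
$$\mathbb Ee^{\lambda S_t^{-\kappa}}=1+\int_0^\infty e^{-t\phi(u)}\,w(\lambda u^\kappa)\frac{du}u,\qquad w(z)=\sum_{j\ge1}\frac{z^j}{j!\,\Gamma(\kappa j)}.$$
Near zero, $w(z)=O(z)$. Wright's asymptotic formula [Wr] states that, with $y=(\kappa z)^{1/(1+\kappa)}$,
$$w(z)\sim\Big(\frac{y}{2\pi(1+\kappa)}\Big)^{1/2}e^{(1+1/\kappa)y}\qquad(z\to+\infty).$$
Thus $w(\lambda u^\kappa)\sim Cu^{\gamma/2}e^{au^\gamma}$, which proves the claim.

For locally bounded submultiplicative $g$, one has $\mathbb Eg(S_t)<\infty$ if and only if $\int_1^\infty g\,d\nu<\infty$ [Sa, Theorem 25.3]. Taking $g(y)=(1\vee y)^\beta$ or $g(y)=e^{(q-1)c_2y^\beta}$ shows that $M_q(c_2S_t^\beta)<\infty$ is equivalent to $(L)$. On each of the events $\{S_t\le1\}$ and $\{S_t>1\}$, one of $S_t^{-\kappa}$ and $S_t^\beta$ is bounded. This proves the criterion in (a).

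The criterion in (b) follows from
$$c_1s^{-\kappa}\le\Psi_*(s)\le\Psi(s\wedge1)\le c_1s^{-\kappa}+c_1+c_2+c_3.$$

**Optimality.** Let $\psi=\Psi$ in case (a) and $\psi=\Psi_*$ in case (b). For $s>0$ and $(y,\tau)\in\mathbb R^2$ define
$$P_s((y,\tau),\cdot)=N\Big(0,\frac q{2\psi(|\tau|+s)}\Big)\otimes\delta_{|\tau|+s},$$
where $N(0,\sigma^2)$ is the normal law. The Chapman–Kolmogorov equations are immediate.

Take $v=(1,0)$. Since $D_q(N(0,\sigma^2)\|N(1,\sigma^2))=q/(2\sigma^2)$, we have $\Delta_q(s,(y,\tau),v)=\psi(|\tau|+s)$. So (1) holds at $x=0$ in case (a), and at every point in case (b).

Let $x=0$. If $\mathbb P(S_t=0)>0$, then $\Pi$ has an atom at the origin and $\Pi^v$ does not. Both sides of the bound are then infinite. Otherwise the second coordinate has law $\eta$ under both $\Pi$ and $\Pi^v$. Given that it equals $s$, the density $d\Pi/d\Pi^v$ is the ratio of two Gaussian densities whose divergence is $\psi(s)$. Integrating over $s$ gives $D_q(\Pi\|\Pi^v)=M_q(\psi(S_t))$.

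**Part (d).** Sufficiency is clear. For necessity, restrict the integral in $(S_t)$ to $[u/2,u]$ and use that $\phi$ is increasing.

For $q=1$, this shows that $u^\kappa e^{-t\phi(u)}$ is bounded for $u\ge2$, so $\liminf\phi(u)/\log u\ge\kappa/t$. For $q>1$, it shows that $e^{a(u/2)^\gamma-t\phi(u)}$ is bounded, so $\liminf\phi(u)/u^\gamma\ge a2^{-\gamma}/t$. Now let $t\to0$. ∎

## 4. Proof of Theorem 2

Iterating (U) gives $P_u(z,B(z,jR))\ge c^j$ for $u\le j$ and $j\in\mathbb N$. Hence there are $C$ and $R'$, independent of $x$, such that
$$\mu_s(B(y,\rho))\le C\mu_{s'}(B(y,\rho+R'))\qquad(s\le s'\le T,\ y\in\mathbb R^d,\ \rho>0).\tag{5}$$

Let $0<s\le s_0$, $s'\in I$ and $r=s^{\kappa/\theta}\le1$. For $|z|<r$ the hypothesis gives $\mu_s(f)^p\le C\mu_s^z(f^p)$. Average this over $z$ and apply (5):
$$\mu_s(f)^p\le Cr^{-d}\int f(y)^p\mu_s(B(y,r))\,dy\le Cr^{-d}\int_{|z|<1+R'}\mu_{s'}^z(f^p)\,dz.$$
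The hypothesis at time $s'$, with shift $v-z$, gives $\mu^z_{s'}(f^p)\le C\mu_{s'}^v(f^{p^2})^{1/p}$ for these $z$. Therefore
$$\mu_s(f)^{p^2}\le Cr^{-dp}\mu_{s'}^v(f^{p^2}).$$
Integrate over $s'\in I$ against $\eta$ and use Lemma 5:
$$\mu_s(f)\le Cs^{-\kappa d/(\theta p)}\big(t^{-1}\Pi^v(f^{p^2})\big)^{1/p^2}\qquad(0<s\le s_0).$$

For $s>s_0$ we have $\mu_s(f)\le C\mu_s^v(f^p)^{1/p}\le C\mu_s^v(f^{p^2})^{1/p^2}$. By Jensen's inequality, these times contribute at most $C\,\Pi^v(f^{p^2})^{1/p^2}$ to $\Pi(f)$.

Finiteness of the expectation in the theorem implies $\eta(\{0\})=0$. Integrating the two bounds over $s$ against $\eta$ finishes the proof. ∎

## 5. A shift Harnack inequality between two times

The argument of Section 4 loses in the power $p$. Under (G) we avoid this loss by controlling the local oscillation of the densities, using classical dyadic chaining. We identify a density $h$ with its measure.

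**Lemma 6.** Let $h$ be a continuous, strictly positive probability density on $\mathbb R^d$ with $D_q(h\|h^v)\le\lambda q|v|^2$ for all $q>1$ and all $v$. Put
$$\omega_\rho^h(y)=\exp\sup_{|z|\le\rho}|\log h(y+z)-\log h(y)|.$$
There is $C_d$, depending only on $d$, such that for all $m\ge1$ and $\rho>0$,
$$\int h\,(\omega^h_\rho)^m\,dy\le\exp\big(C_dm^2(1+\lambda\rho^2)\big).\tag{6}$$
Consequently,
$$h(y)\le|B_\rho|^{-1}e^{2C_d(1+\lambda\rho^2)}\,h(B(y,\rho))^{1/2}.\tag{7}$$
If $h(B(x,R))\ge\frac12$, then also
$$h(y)\ge(4|B_R|)^{-1}\exp\big(-C_d(1+\lambda(R+|y-x|)^2)\big).\tag{8}$$

*Proof.* By scaling, it suffices to prove (6) for $\rho=1$. The hypothesis says that
$$\int h(y)\Big(\frac{h(y)}{h(y+z)}\Big)^mdy\le e^{\lambda m(m+1)|z|^2}\qquad(m>0).$$
Let $Y$ have density $h$, and put $\xi(z)=\log h(Y+z)$. For $z,z'\in[-1,1]^d$ and $m\ge1$, the Cauchy–Schwarz inequality gives
$$\begin{aligned}\mathbb Ee^{m(\xi(z)-\xi(z'))}&=\int h(y-z)\Big(\frac{h(y)}{h(y+z'-z)}\Big)^mdy\\&\le\Big(\int\frac{h(y-z)^2}{h(y)}dy\Big)^{1/2}\Big(\int h(y)\Big(\frac{h(y)}{h(y+z'-z)}\Big)^{2m}dy\Big)^{1/2}\\&\le\exp\big(\lambda d+3\lambda m^2|z-z'|^2\big).\end{aligned}$$

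For $j\ge-1$ let $\mathcal D_j=2^{-j}\mathbb Z^d\cap[-1,1]^d$, so that $\mathcal D_{-1}=\{0\}$. Let $\pi_j$ round each coordinate towards zero onto $\mathcal D_j$. For $j\ge0$ put
$$N_j=\max_{z\in\mathcal D_j}|\xi(z)-\xi(\pi_{j-1}z)|.$$
We have $|\mathcal D_j|\le2^{(j+2)d}$, and $|z-\pi_{j-1}z|\le\sqrt d\,2^{-j}$ for $z\in\mathcal D_j$. Bounding the maximum by a sum yields
$$\log\mathbb Ee^{mN_j}\le C(1+j+\lambda+\lambda m^24^{-j}),$$
with $C$ depending only on $d$.

By continuity, $\log\omega_1^h(Y)\le\sum_{j\ge0}N_j$. The weights $w_j=(1-2^{-1/2})2^{-j/2}$ sum to one, so Hölder's inequality gives
$$\log\mathbb E\,\omega_1^h(Y)^m\le\sum_jw_j\log\mathbb Ee^{mN_j/w_j}\le C\sum_j\Big(w_j(1+j+\lambda)+\frac{\lambda m^24^{-j}}{w_j}\Big).$$
The series converges, and (6) follows.

For (7), note that $|B_\rho|h(y)\le\int_{B(y,\rho)}h\,\omega^h_\rho$, and apply Cauchy–Schwarz and (6) with $m=2$.

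For (8), take $\rho=R+|y-x|$. Then $h(z)\le h(y)\omega_\rho^h(z)$ for $z\in B(x,R)$, so
$$\tfrac14\le|B_R|\int_{B(x,R)}h^2\le|B_R|\,h(y)\int h\,\omega^h_\rho.$$
Now apply (6) with $m=1$. ∎

To apply the lemma we smooth. Let $h_{s,\delta}$ be the density of $\mu_s*N(0,\delta\,\mathrm{Id})$. It is continuous and strictly positive. Under (G) it satisfies the hypothesis of Lemma 6 with $\lambda=K(s\wedge1)^{-\kappa}$, because convolution commutes with translation and does not increase $D_q$. Under (T$_x$) there are $c',C>0$ such that
$$\int e^{c'|y-x|^2/s^\kappa}h_{s,\delta}(y)\,dy\le C\qquad(0<s\le1,\ 0<\delta\le s^\kappa).\tag{9}$$

**Proposition 7.** Assume (G), together with (U) or (T$_x$). For every $Q\ge2$ there are $\varepsilon\in(0,s_0]$ and $C$ such that
$$D_Q(\mu_s\|\mu_{s'}^v)\le n\log\frac1s+C(1+|v|^2)\qquad(0<s\le\varepsilon,\ s'\in I,\ v\in\mathbb R^d).$$
Under (U), $\varepsilon$ and $C$ do not depend on $x$.

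*Proof.* Let $h=h_{s,\delta}$ and $k=h_{s',\delta}$ with $\delta\le s^\kappa$. By lower semicontinuity, it suffices to bound $D_Q(h\|k^v)$ uniformly in $\delta$. Put
$$m=Q-1,\qquad r=s^{\kappa/2}\le1,\qquad \psi(y)=\frac{h(B(y,1))}{k(y-v)}.$$
We have $h(y)\le\omega_r^h(y)\,h(B(y,r))/|B_r|$. Cauchy–Schwarz and (6), with $\lambda r^2=K$, give
$$e^{mD_Q(h\|k^v)}\le|B_r|^{-m}\int h\,(\omega_r^h)^m\psi^m\le Cs^{-nm}\Big(\int h\,\psi^{2m}\Big)^{1/2}.$$
It remains to prove that
$$\int h\,\psi^{2m}\le e^{C(1+|v|^2)}.\tag{10}$$
Note that $k$ satisfies the hypothesis of Lemma 6 with the fixed constant $\lambda=Ks_0^{-\kappa}$.

*Case (U).* Take $\varepsilon=s_0$, and let $\omega=\omega^k_\rho$ with $\rho=2+R'+|v|$. Inequality (5) is preserved by convolution, so
$$h(B(z,2))\le Ck(B(z,2+R'))\le Ck(z)\omega(z).$$
If $|y-z|<1$, then $B(y,1)\subset B(z,2)$ and $k(y-v)\ge k(z)/\omega(z)$. Hence $\psi(y)\le C\omega(z)^2$. It follows that
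$$\int h\,\psi^{2m}=\frac1{|B_1|}\int\Big(\int_{B(z,1)}h\,\psi^{2m}\Big)dz\le C\int k\,\omega^{4m+1}.$$
Now (6) gives (10).

*Case (T$_x$).* There is $R$ such that $k(B(x,R))\ge\frac12$ for all $s'\in I$ and $\delta\le1$. By (8),
$$\psi(y)\le\frac1{k(y-v)}\le\exp\big(C_0(1+|v|^2+|y-x|^2)\big),$$
with $C_0$ independent of $s,s',\delta,v$. Choose $\varepsilon\le s_0$ with $2mC_0\le c'\varepsilon^{-\kappa}$. Then (9) gives (10). ∎

## 6. Proof of Theorem 3

### 6.1 The integrals $J_q$ in terms of the law of $S_t$

For $q>1$ and $g\ge0$ on $(0,\infty)$, put
$$\|g\|=\Big(\int_0^\infty g(\sigma)^q\sigma^{-n(q-1)-1}d\sigma\Big)^{1/q}.$$
Then $\|g(z\,\cdot)\|=z^{n/p}\|g\|$ for $z>0$. Moreover, $J_q(t)^{1/q}$ is the norm of $\sigma\mapsto e^{-t\phi(1/\sigma)}$, and
$$e^{-1}F(\sigma)\le e^{-t\phi(1/\sigma)}=\int_0^\infty F(\sigma z)e^{-z}dz.$$
Minkowski's inequality therefore gives
$$e^{-1}\|F\|\le J_q(t)^{1/q}\le\Gamma(1+n/p)\,\|F\|.\tag{11}$$

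For $q=1$ we have $J_1(t)=\mathbb E\int_{S_t}^\infty e^{-w}\frac{dw}w$. The function $\int_s^\infty e^{-w}\frac{dw}w$ differs from $\log^+(1/s)$ by at most $1$. Hence
$$J_1(t)-1\le\mathbb E\log^+(1/S_t)\le J_1(t)+1.\tag{12}$$

### 6.2 Upper bounds

We may assume $J_q(t)<\infty$. Then $\phi$ is unbounded, so $\eta(\{0\})=0$.

Apply Proposition 7 with $Q=2q$, and put $\zeta=1-1/Q$. In dual form, the proposition reads
$$\mu_s(f)^{1/\zeta}\le e^{C(1+|v|^2)}s^{-n}\mu_{s'}^v(f^{1/\zeta}).$$
Integrating over $s'\in I$ against $\eta$ and using Lemma 5, we get
$$D_Q(\mu_s\|\Pi^v)\le\log(\Xi s^{-n})\quad(0<s\le\varepsilon),\qquad\Xi:=t^{-1}e^{C(1+|v|^2)}.\tag{13}$$
We enlarge $C$ so that $\Xi\ge1$. Split $\Pi=\Pi_0+\Pi_1$, where $\Pi_0=\int_{(0,\varepsilon]}\mu_s\,\eta(ds)$.

**The case $q>1$.** By (G), (3) and Jensen's inequality, $\Pi_1(f)\le e^{C|v|^2}\Pi^v(f^p)^{1/p}$. Thus
$$\|d\Pi_1/d\Pi^v\|_{L^q(\Pi^v)}\le e^{C|v|^2}.\tag{14}$$

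For $\Pi_0$ we use a real interpolation argument. Testing (13) on indicator functions gives $\mu_s(A)\le(\Xi s^{-n}\Pi^v(A))^\zeta$. Hence
$$\Pi_0(A)\le\Theta(\Pi^v(A)),\qquad\Theta(w):=\mathbb E\min\{1,(\Xi wS_t^{-n})^\zeta\}.$$
In particular, $g=d\Pi_0/d\Pi^v$ exists. Let $g^*$ be its decreasing rearrangement with respect to $\Pi^v$.

For $0<w<1$, the set $\{g\ge g^*(w)\}$ has $\Pi^v$-measure $w'\ge w$. Since $\Theta(w)/w$ is non-increasing,
$$g^*(w)\le\Theta(w')/w'\le\Theta(w)/w.$$
The substitution $\Xi w=\sigma^n$ now gives
$$\int g^q\,d\Pi^v\le\int_0^\infty\Big(\frac{\Theta(w)}w\Big)^qdw=n\,\Xi^{q-1}\|\widetilde\Theta\|^q,$$
where
$$\widetilde\Theta(\sigma)=\mathbb E\min\{1,(\sigma/S_t)^{n\zeta}\}=n\zeta\int_1^\infty F(\sigma z)z^{-n\zeta-1}dz.$$
Since $\zeta>1/p$, Minkowski's inequality and (11) yield
$$\|\widetilde\Theta\|\le n\zeta\,\|F\|\int_1^\infty z^{n/p-n\zeta-1}dz\le CJ_q(t)^{1/q}.$$

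Combining this with (14), we obtain
$$e^{\Delta_q^\phi(t,x,v)/p}=\|d\Pi/d\Pi^v\|_{L^q(\Pi^v)}\le e^{C(1+|v|^2)}\big(t^{-1/p}J_q(t)^{1/q}+1\big).$$
Finally, $t^{-1/p}J_q(t)^{1/q}=e^{\Lambda_q(t)/p}$. This quantity is bounded away from zero on $(0,t_0]$, because $J_q(t)\ge e^{-qt_0\phi(1)}/(n(q-1))$. So the term $1$ can be absorbed into the constant, and (a) follows for $q>1$.

**The case $q=1$.** Let $\vartheta=\eta((\varepsilon,\infty))$, which is positive because $\nu\neq0$, and let $\bar\Pi_1=\Pi_1/\vartheta$. Since $\Pi^v\ge\vartheta\bar\Pi_1^v$, inequality (2) and (G) give
$$D_1(\bar\Pi_1\|\Pi^v)\le\log\frac1\vartheta+D_1(\bar\Pi_1\|\bar\Pi_1^v)\le\log\frac1\vartheta+C|v|^2.$$
By convexity of $D_1$ in its first argument, the inequality $D_1\le D_2$, and (13),
$$D_1(\Pi\|\Pi^v)\le\log\Xi+n\,\mathbb E\log^+\frac1{S_t}+\vartheta\log\frac1\vartheta+C|v|^2.$$
Together with (12), this proves (a) for $q=1$.

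### 6.3 Lower bounds

Assume (T$_x$) and $v\ne0$. Constants may now depend on $x$ and $v$. Let $r_0=\min(1,|v|/4)$ and $O=B(x,r_0)$. We first show that
$$\Pi^v(dy)\le Ct\,dy\quad\text{on }O,\qquad\text{and}\qquad\Pi(O^c)\le Ct.\tag{15}$$

Let $s>0$ and $y\in O-v$. Apply (7) to $h_{s,\delta}$, with $\delta\le(s\wedge1)^\kappa$ and $\rho=r_0(s\wedge1)^{\kappa/2}$. The ball $B(y,\rho)$ lies at distance at least $|v|/2$ from $x$. For $s\le1$, (9) therefore gives
$$h_{s,\delta}(y)\le Cs^{-n}e^{-cs^{-\kappa}}\le Cs.$$
For $s>1$, (7) gives $h_{s,\delta}(y)\le C$.

Letting $\delta\to0$, we get $\mu_s^v(dy)\le C(s\wedge1)\,dy$ on $O$. This also holds for $s=0$. In addition, (T$_x$) gives $\mu_s(O^c)\le C(s\wedge1)$. Integrating against $\eta$ and using Lemma 5 proves (15).

We also record the following consequence of (T$_x$):
$$\int|y-x|^2\mu_s(dy)\le Cs^\kappa\qquad(0\le s\le1).\tag{16}$$

**The case $q>1$.** Suppose that $\Delta:=\Delta_q^\phi(t,x,v)$ is finite. Then $\Pi\ll\Pi^v$. By (15), $\Pi$ has a Lebesgue density $g$ on $O$, and
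$$\int_Og^q\,dy\le(Ct)^{q-1}\int\Big(\frac{d\Pi}{d\Pi^v}\Big)^qd\Pi^v=(Ct)^{q-1}e^{(q-1)\Delta}.\tag{17}$$

By (16) there is $M$ such that $\mu_s(B(x,M\sigma^{\kappa/2}))\ge\frac12$ whenever $0<\sigma\le1$ and $0\le s\le\sigma$. Choose $\sigma_0\in(0,1]$ with $M\sigma_0^{\kappa/2}\le r_0$. Let $g^*$ be the decreasing rearrangement of $g1_O$ with respect to Lebesgue measure. For $\sigma\le\sigma_0$,
$$\tfrac12F(\sigma)\le\Pi(B(x,M\sigma^{\kappa/2}))\le\int_0^{|B_M|\sigma^n}g^*(w)\,dw.$$
Hardy's inequality states that $\int_0^\infty(w^{-1}\int_0^wg^*)^q\,dw\le p^q\int_Og^q$. With $w=|B_M|\sigma^n$, it yields
$$\int_0^{\sigma_0}F(\sigma)^q\sigma^{-n(q-1)-1}d\sigma\le C\int_Og^q\,dy.$$
The corresponding integral over $(\sigma_0,\infty)$ is bounded because $F\le1$. By (11) and (17), there is $C'$, independent of $t$, such that
$$J_q(t)\le C'+C't^{q-1}e^{(q-1)\Delta}.$$

In particular $J_q(t)<\infty$. If $J_q(t)\ge2C'$, we obtain $\Delta\ge\Lambda_q(t)-C$ directly. By monotone convergence $J_q(t)\to\infty$ as $t\downarrow0$, so $J_q(t)<2C'$ can occur only for $t$ bounded away from zero. For such $t$ we have $\Lambda_q(t)\le C$, and the bound follows from $\Delta\ge0$.

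**The case $q=1$.** For $0<\tau\le\frac12$, consider the test function
$$f(y)=1+\frac\tau t\,|y-x|^{\tau-d}\,1_O(y).$$
By truncation and monotone convergence, $\Delta_1^\phi(t,x,v)\ge\Pi(\log f)-\log\Pi^v(f)$. By (15), $\Pi^v(f)\le C$ uniformly in $t$ and $\tau$. Moreover,
$$\Pi(\log f)\ge\Pi(O)\log\frac1t+\log\tau+(d-\tau)\int\log^+\frac1{|y-x|}\,\Pi(dy)-d\log\frac1{r_0}.$$

The second part of (15) gives $\Pi(O)\log\frac1t\ge\log\frac1t-C$. Jensen's inequality and (16) give
$$\int\log^+\frac1{|y-x|}\,\mu_s(dy)\ge\frac\kappa2\log^+\frac1s-C\qquad(s\ge0).$$
With (12), we conclude that
$$\Delta_1^\phi(t,x,v)\ge\log\frac1t+\log\tau+\Big(1-\frac\tau d\Big)nJ_1(t)-C.$$
If $J_1(t)=\infty$, this shows that $\Delta_1^\phi(t,x,v)=\infty$. Otherwise, the choice $\tau=1/(2+J_1(t))$ gives the stated bound.

In both cases, the implication from $J_q(t)<\infty$ to $\Delta_q^\phi(t,x,v)<\infty$ is part (a). ∎

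## 7. Proof of Theorem 4

**(a)** Let $\ell$ be the Lipschitz constant of $b$. We use Wang's coupling [W1].

Fix $s\le1$. The process $Y_r=X_r+rv/s$, $0\le r\le s$, solves the same equation as $X$, with $W$ replaced by $\widetilde W=W+\int_0^\cdot\xi_r\,dr$. Here
$$\xi_r=v/s+b(X_r)-b(Y_r),\qquad|\xi_r|\le(1+\ell)|v|/s.$$
Let $\mathcal R=\exp(-\int_0^s\xi_r\cdot dW_r-\frac12\int_0^s|\xi_r|^2dr)$. By Girsanov's theorem, applied conditionally on $Z$, the variable $Y_s$ has law $\mu_s$ under $\mathcal R\,\mathbb P$. Under $\mathbb P$ it has law $\mu_s^v$. Therefore
$$\Delta_q(s,x,v)\le\frac{\log\mathbb E\mathcal R^q}{q-1}\le\frac{q(1+\ell)^2|v|^2}{2s},$$
which is (G).

If $b$ is bounded, then $|X_s-x|\le\|b\|_\infty+\sup_{r\le1}|W_r+Z_r|$ for $s\le1$. This gives (U).

If $Z=0$, Gronwall's inequality gives
$$|X_s-x|\le e^{\ell s}\Big(|b(x)|s+\sup_{r\le s}|W_r|\Big).\tag{18}$$
This implies (T$_x$).

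**(b)** The argument for Theorem 1(d) shows that $J_q(t)<\infty$ for all $t>0$ if and only if $\phi(u)/\log u\to\infty$. So the case of bounded $\nabla V$ follows from Theorem 3.

Now let $\nabla V$ be unbounded. By (G) and (3), hypothesis (1) holds at every point with $\kappa=1$. Sufficiency of $\phi(u)/\sqrt u\to\infty$ therefore follows from Theorem 1(b) and (d).

For necessity, suppose that $\sup_x\Delta_q^\phi(t,x,v)<\infty$ for all $t$ and $v$. Theorem 3(b) gives $\phi(u)/\log u\to\infty$, so $\mathbb E(S_t\wedge1)^{-d/2}<\infty$ by (4). Letting $\delta\to0$ in (7) gives $P_s(x,dy)\le C(s\wedge1)^{-d/2}dy$. Hence $P_t^\phi(x,dy)\le C_t\,dy$ for all $x$.

The Langevin semigroup is symmetric with respect to $e^{-2V}dx$, and hence so is $P_t^\phi$. For non-negative $f,g\in C_c(\mathbb R^d)$ we get
$$\int g\,(P_t^\phi f)\,e^{-2V}dx=\int f\,(P_t^\phi g)\,e^{-2V}dy\le C_t\int g\,dx\int fe^{-2V}dy.$$
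Since $P_t^\phi f$ is continuous, it follows that for every $x$,
$$P_t^\phi(x,dy)\le C_t\,e^{-2(V(y)-V(x))}dy.\tag{19}$$

Put $\rho=1/(2\sqrt d)$. By continuity, for every sufficiently large $N$ there is a point $x$ with $|\nabla V(x)|=N$. One of the $2d$ signed coordinate unit vectors $v$ then satisfies $-v\cdot\nabla V(x)\ge2\rho N$. Since $\nabla V$ is Lipschitz, $V(y)-V(x)\ge\rho N-C$ on $B(x-v,\rho)$. By (19),
$$\Pi^v(B(x,\rho))\le C_te^{-2\rho N}.$$

On the other hand, let $\sigma=\rho/(4N)$. For large $N$, (18) gives $\mu_s(B(x,\rho))\ge\frac12$ for all $s\le\sigma$. Thus $\Pi(B(x,\rho))\ge F(\sigma)/2$.

Apply the shift Harnack inequality to the indicator of $B(x,\rho)$. Its constant is uniform over $x$ and over the $2d$ choices of $v$. We obtain, for all small $\sigma$,
$$F(\sigma)\le C_te^{-c/\sigma},\qquad c=\rho^2/(2p).$$
The constant $c$ does not depend on $t$, so $\mathbb Ee^{c/(2S_t)}<\infty$ for every $t>0$. By the integral test of Section 3 and Theorem 1(d) with $\kappa=1$, this forces $\phi(u)/\sqrt u\to\infty$. ∎
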